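\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\br}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Higher dispersion KdV on the half-line: a short proof]
{A short proof of well-posedness for a higher dispersion
K\MakeLowercase{d}V equation on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Himonas and Yan showed that the KdV equation with dispersion of order
$m=2j+1$ is locally well-posed on the half-line, in modified Bourgain
spaces, for data of regularity $-j+\frac14<s\le j+1$. We give a short,
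self-contained proof of their theorem, including the size estimate, the
lifespan and the Lipschitz dependence on the data. After $u$ is added to
both sides of the equation, the linear problem is solved by two explicit
Fourier multipliers. The bilinear estimates in the spatial and temporal
Bourgain spaces then follow together from one pointwise inequality.
Uniqueness is proved among all distributional solutions in the solution
space.
\end{abstract}

\maketitle

\section{Introduction and Results}

Let $j\ge1$ be an integer, $m=2j+1$, and $Q_T=(0,\infty)\times(0,T)$.
The subject of this paper is the initial-boundary value problem (ibvp)
\begin{subequations}\label{KdVm}
\begin{align}
&\p_tu+(-1)^{j+1}\p_x^mu+\tfrac12\p_x(u^2)=0, &&(x,t)\in Q_T,\label{eqn}\\
&u(x,0)=u_0(x), &&x>0,\label{ic}\\
&\p_x^\ell u(0,t)=g_\ell(t), &&0<t<T,\quad 0\le\ell<j.\label{bc}
\end{align}
\end{subequations}
Himonas and Yan \cite{HY} proved that it is locally well-posed for
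\begin{equation}\label{range}
-j+\tfrac14<s\le j+1,\qquad s\ne\tfrac12,\tfrac32,\dots,j-\tfrac12,
\end{equation}
when the data $d=(u_0,g_0,\dots,g_{j-1})$ have finite norm
\[
\|d\|\doteq\|u_0\|_{H^s(0,\infty)}+\sum_{\ell=0}^{j-1}\|g_\ell\|_{H^{r_\ell}(0,T)},
\qquad r_\ell\doteq\frac{s+j-\ell}{m},
\]
and are \emph{compatible}, meaning that $\p_x^\ell u_0(0)=g_\ell(0)$ whenever
$s>\ell+\frac12$. Sobolev spaces on intervals carry the restriction norm.
Our purpose is to prove this theorem briefly and from first principles.

We first fix the exponents and the spaces. For $s$ as in \eqref{range}, set
\begin{equation}\label{exponents}
\begin{gathered}
\rho=\max\{-s,\tfrac12\},\qquad \kappa=j-\tfrac14-\rho,\qquad \theta=\frac{\kappa}{8m},\\
b'=\tfrac12-2\theta,\qquad b=\tfrac12-\theta,\qquad \alpha=\tfrac12+\theta .
\end{gathered}
\end{equation}
Then $0<\kappa<j$, $0<\theta<\frac1{16}$ and $2\rho+2\kappa=m-\frac32$.
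Write $\widehat u(\xi,\tau)$ for the space-time Fourier transform, and let
\[
\br{y}=(1+y^2)^{1/2},\qquad \sigma=\tau-\xi^m,\qquad \mu=\br{\tau}^{1/m}.
\]
The Bourgain space $X^{s,c}$ has the norm
$\|u\|_{s,c}=\|\br\xi^s\br\sigma^c\widehat u\|_{L^2}$. Solutions will lie in
the modified space $X=X^{s,b,\alpha}$ and forcing terms in a space $Z$, where
\[
\|u\|_X^2=\|u\|_{s,b}^2+\|\chi_{|\xi|\le1}\br\tau^\alpha\widehat u\|_{L^2}^2,
\qquad
\|f\|_Z=\|(\br\xi^s+\mu^s)\br\sigma^{-b}\widehat f\|_{L^2}.
\]
In the notation of \cite{HY}, $Z=X^{s,-b}\cap Y^{s,-b}$. The space
$X_T=X^{s,b,\alpha}_{\rr^+\times(0,T)}$ consists of the restrictions to $Q_T$
of elements of $X$, with the infimum norm.

By Lemma \ref{embed} below, $X\subset L^\infty_xL^2_t$. So even for $s<0$ the
square of $u\in X_T$ is an ordinary locally integrable function. We call
$u\in X_T$ a \emph{solution} of \eqref{KdVm} if \eqref{eqn} holds in
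$\mathcal D'(Q_T)$ and, for all $\phi\in C_c^\infty(0,\infty)$,
$\vartheta\in C_c^\infty(0,T)$ and $\ell<j$,
\begin{equation}\label{data}
\lim_{t\downarrow0}\int u\phi\,dx=(u_0,\phi),\qquad
\lim_{x\downarrow0}\frac{d^\ell}{dx^\ell}\int u\vartheta\,dt=(g_\ell,\vartheta).
\end{equation}
These limits make sense, because \eqref{eqn} forces the two integrals to lie in
$C[0,T]$ and $C^{m-2}[0,\infty)$ respectively. No solution formula enters
this definition.

\begin{theorem}[Well-posedness on the half-line]\label{main}
Let $s$ satisfy \eqref{range}, and let $b\in(0,\frac12)$,
$\alpha\in(\frac12,1)$ and $\theta$ be given by \eqref{exponents}. There are
$c_0,C>0$, depending only on $s$ and $j$, with the following property. If
$T>0$, the data $d$ are compatible, and
\begin{equation}\label{lifespan}
0<T_0\le\min\big\{T,\ c_0(1+\|d\|)^{-1/\theta}\big\},
\end{equation}
then ibvp \eqref{KdVm} has exactly one solution $u\in X_{T_0}$, and
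$\|u\|_{X_{T_0}}\le C\|d\|$. If \eqref{lifespan} also holds for compatible data
$d'$, with solution $u'$, then
\[
\|u-u'\|_{X_{T_0}}\le C\|d-d'\|.
\]
Moreover, the data are attained in the strong sense:
\begin{equation}\label{strong}
u\in C([0,T_0];H^s(0,\infty)),\qquad
\p_x^\ell u\in C([0,\infty);H^{r_\ell}(0,T_0)),\quad 0\le \ell<j.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{HY}. The lifespan there is
$c_0(1+\|d\|)^{-4/\beta}$, with an explicit $\beta$ that is at most
$\frac1{12m}$ for $s\ge0$ and at most $\frac{\kappa}{32m}$ for $s<0$. Since
$\kappa\ge\frac14$ for $s\ge0$, in both cases $4/\beta\ge12m/\kappa>1/\theta$.

To prove Theorem \ref{main}, we add $u$ to both sides of \eqref{eqn} and write it as
\[
\cL u=u-\tfrac12\p_x(u^2),\qquad \cL\doteq\p_t+(-1)^{j+1}\p_x^m+1 .
\]
The symbol $1+i\sigma$ of $\cL$ never vanishes, so $\cL^{-1}$ is a Fourier
multiplier. It replaces the Duhamel integral, and it controls the free
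evolution too. Let $Z_+$ be the set of $f\in Z$ that vanish for $t<0$.

\begin{theorem}[Forced linear ibvp]\label{linear}
There is a bounded linear operator $G:Z_+\to X$, and for all compatible data
$d$ there is $S\in X$ with $\|S\|_X\lesssim\|d\|$, such that the following
holds for $f\in Z_+$ and $0<T_0\le T$. The restriction of $u=S+Gf$ to $Q_{T_0}$
is the only element of $X_{T_0}$ that satisfies $\cL u=f$ in $Q_{T_0}$ and
\eqref{data}. It also satisfies \eqref{strong}.
\end{theorem}

The two terms on the right side of the equation are handled by the next result,
in which $\chi_I=\chi_I(t)$ is a sharp time cutoff.

\begin{theorem}[Bilinear estimate]\label{bilinear}
For every bounded interval $I$ and all $u,v\in X$,
\[
\|\chi_I\p_x(uv)\|_Z\lesssim|I|^\theta\|u\|_X\|v\|_X,
\qquad
\|\chi_Iu\|_Z\lesssim|I|^\theta\|u\|_X .
\]
\end{theorem}

We now describe earlier work and what we take from it. For KdV on the
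half-line, rough data were treated with boundary forcing operators by Colliander
and Kenig \cite{CK} and Holmer \cite{H}, and with a transform in time by Bona,
Sun and Zhang \cite{BSZ1,BSZ2} and Faminskii \cite{F}. The case $j=2$ was
studied by Cavalcante and Kwak \cite{CaK}. For general $j$, the proof in
\cite{HY} starts from the Fokas solution formula \cite{FHM,Y}. It estimates the
nonlinearity separately in $X^{s,-b}$ and $Y^{s,-b}$, and relies for several
cases on the whole-line analysis of Figueira, Himonas and Yan \cite{FHY}. Gallego
and Kwak \cite{GK} recently treated Robin conditions, quoting the bilinear
estimates of \cite{HY}.

The spaces we use are those of \cite{HY} and go back to \cite{B,CK,H}. Building
the boundary operator from the decaying characteristic roots is the method of
\cite{BSZ1,F}; see also \cite{FL} for equations of any odd order. Moving the
Laplace variable off the imaginary axis is an old device in boundary value
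problems \cite{Kr}. The rational symbol that continues the boundary operator to
$x<0$ was introduced for $j=1$ by Cavalcante \cite{Ca}, who used it to reach the
endpoint $s=-\frac34$; formula \eqref{B-def} is its analogue for $\cL$. Lemma
\ref{kernels} is the Cauchy--Schwarz argument of Kenig, Ponce and Vega
\cite{KPV}, and its weights express the familiar transversality and curvature
bounds of \cite{Gr,T}.

The simplification has three sources. First, with $\cL$ in place of the
undamped operator, all whole-line linear estimates reduce to one integral, and
the boundary operator needs no splitting into low and high frequencies. Second,
sorting interactions by the \emph{second} largest modulation gives the spatial
and temporal bilinear estimates at once, for all $s$ in \eqref{range}, with no
dyadic decomposition. Third, linear uniqueness lets us run the contraction on
the whole plane and read off nonlinear uniqueness and Lipschitz dependence from
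one inequality.

None of the estimates in the papers above is assumed. Besides Sobolev embedding, we use
three classical facts.
\begin{itemize}
\item[(F1)] Multiplication by $\chi_{(0,\infty)}$ is bounded on $H^r(\rr)$ for
$|r|<\frac12$ \cite{St}. Applying this to $h'$ shows that it is also bounded on
$\{h\in H^r(\rr):h(0)=0\}$ for $\frac12<r\le1$.
\item[(F2)] (Paley--Wiener.) If a multiplier is bounded and holomorphic in
$\operatorname{Im}\tau<0$ and continuous up to $\rr$, then it preserves the set of
$h\in H^r(\rr)$ that vanish for $t<0$, for any $r\in\rr$.
\item[(F3)] (Landau--Kolmogorov.) If $p\in\{2,\infty\}$ and
$y,y^{(m)}\in L^p(0,\infty)$, then
$\|y^{(\ell)}\|_p\lesssim\|y\|_p^{1-\ell/m}\|y^{(m)}\|_p^{\ell/m}$ for $0\le\ell\le m$.
\end{itemize}
Implicit constants depend only on $s$ and $j$ unless stated otherwise.

Section \ref{sec-pure} constructs the boundary operator. Theorems
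\ref{linear}, \ref{bilinear} and \ref{main} are proved in Sections
\ref{sec-linear}, \ref{sec-bilinear} and \ref{sec-wp} respectively.

\section{The pure ibvp}\label{sec-pure}

We start with the linear problem that has only boundary data. For
$h=(h_0,\dots,h_{j-1})$, write $\|h\|=\sum_\ell\|h_\ell\|_{H^{r_\ell}(\rr)}$.

\begin{theorem}[Estimates for the pure ibvp]\label{pure}
There is a linear operator $B$ with $\|Bh\|_X\lesssim\|h\|$ and
$Bh\in C(\rr_t;H^s(\rr))$ such that $\cL Bh=0$ for $x>0$ and
\[
\p_x^\ell Bh\in C([0,\infty);H^{r_\ell}(\rr)),\qquad
\p_x^\ell Bh(0,\cdot)=h_\ell,\qquad 0\le\ell<j.
\]
If $h$ vanishes for $t<0$, then $Bh$ vanishes for $x>0$, $t\le0$.
\end{theorem}

\begin{proof}
\textbf{Construction.} For $\operatorname{Im}\tau\le0$ let $z=(1+i\tau)^{1/m}$ be
the principal root. Then $|z|\ge1$, and $|z|=\mu$ for real $\tau$. Put
$\omega_k=e^{i\pi(2k-j-1)/m}$ for $1\le k\le j$. Since $\omega_k^m=(-1)^{j+1}$,
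we have $\cL e^{i\tau t-\omega_kzx}=0$. Since $|\arg z|<\frac\pi{2m}$ and
$|\arg\omega_k|\le\frac{(j-1)\pi}m$,
\begin{equation}\label{sector}
|\arg z|,\ |\arg(\omega_kz)|\le\frac\pi2-\frac\pi m .
\end{equation}
Define $a_1(\tau),\dots,a_j(\tau)$ by the Vandermonde system
\begin{equation}\label{vandermonde}
\sum_{k=1}^j(-\omega_k)^\ell a_k=z^{-\ell}\,\widehat h_\ell,\qquad0\le\ell<j.
\end{equation}
Its matrix is constant and invertible, so $\|\mu^{s+j}a_k\|_{L^2}\lesssim\|h\|$. Now set
\begin{equation}\label{B-def}
\widehat{Bh}(\xi,\tau)=\sum_{k=1}^j\frac{\psi(i\xi/z)}{\psi(-\omega_k)}\,
\frac{a_k(\tau)}{\omega_kz+i\xi},
\qquad
\psi(\zeta)=\Big(\frac{\zeta}{(1-\zeta)^2}\Big)^{2m+1}.
\end{equation}

\textbf{Estimates.} Let $\Lambda=\max\{|\xi|/\mu,\ \mu/|\xi|\}$. By \eqref{sector},
both $|z-i\xi|$ and $|\omega_kz+i\xi|$ are comparable to $\mu+|\xi|$. Hence
$|\widehat{Bh}|\lesssim\mu^{-1}\Lambda^{-2m-1}\sum_k|a_k|$. As
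$\int\Lambda^{-2}d\xi\lesssim\mu$, this gives
\begin{equation}\label{B-est}
\|\mu^{s+m/2}\Lambda^{2m}\widehat{Bh}\|_{L^2}
\lesssim\sum_k\|\mu^{s+j}a_k\|_{L^2}\lesssim\|h\|.
\end{equation}
We have $\br\xi^s\lesssim\mu^s\Lambda^m$ and $\br\sigma^b\lesssim(\mu\Lambda)^{m/2}$.
For $|\xi|\le1$ we also have $\br\tau^\alpha\le\Lambda^m\le\mu^{s+m/2}\Lambda^m$.
So \eqref{B-est} implies $\|Bh\|_X\lesssim\|h\|$. Next,
$\int\mu^{-m}\Lambda^{-2}d\tau\lesssim1$ uniformly in $\xi$. Thus \eqref{B-est} and
Cauchy--Schwarz give $\br\xi^s\widehat{Bh}\in L^2_\xi L^1_\tau$, and therefore
$Bh\in C(\rr_t;H^s)$.

\textbf{Equation and data.} By \eqref{sector}, the only pole of the $k$-th term of
\eqref{B-def} in $\operatorname{Im}\xi\ge0$ is $\xi=i\omega_kz$. By the residue
theorem, for $x>0$ the time Fourier transform of $Bh(x,\cdot)$ is
\[
\sum_{k=1}^ja_k(\tau)e^{-\omega_kzx}.
\]
Hence $\cL Bh=0$ for $x>0$. The statements about $\p_x^\ell Bh$ follow from
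\eqref{vandermonde} and dominated convergence. Finally, for $x>0$ the function
$Bh(x,\cdot)$ is obtained from the $h_\ell$ by combinations of the multipliers
$z^{-\ell}e^{-\omega_kzx}$, to which (F2) applies. Together with continuity in $t$,
this gives the last assertion.
\end{proof}

\section{Proof of the forced linear ibvp estimate}\label{sec-linear}

The whole-line estimates rest on the following integral.

\begin{lemma}\label{calc}
If $\lambda\ge0$, $\nu\ne1$ and $m\nu>\lambda+1$, then, uniformly in $\tau$,
\[
\int_\rr\br\xi^\lambda\br\sigma^{-\nu}d\xi\lesssim_{\lambda,\nu}\mu^{\lambda+1-m\min\{\nu,1\}}.
\]
\end{lemma}

\begin{proof}
Outside the set $\mu/2\le|\xi|\le2\mu$ we have $\br\sigma\gtrsim(\mu+|\xi|)^m$, and the
contribution is $\lesssim\mu^{\lambda+1-m\nu}$. On that set we change variables from
$\xi$ to $\sigma$ and get
$\mu^{\lambda+1-m}\int_{|\sigma|\lesssim\mu^m}\br\sigma^{-\nu}d\sigma$, which obeys the
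stated bound.
\end{proof}

\begin{lemma}[Embeddings and cutoffs]\label{embed}
The space $X^{s,b'}$ embeds continuously in $L^\infty_xL^2_t$, in $L^2_xH^{-1}_t$ and in
$Z$. For every bounded interval $I$,
\begin{equation}\label{cutoff}
\|\chi_Iu\|_{s,b'}\lesssim|I|^\theta\|u\|_{s,b}.
\end{equation}
\end{lemma}

\begin{proof}
We have $2mb'=m-\frac\kappa2>2\rho+1$. So Lemma \ref{calc} gives
$\int\br\xi^{-2s}\br\sigma^{-2b'}d\xi\lesssim1$, and the first embedding follows from
Cauchy--Schwarz in $\xi$ and Plancherel in $t$. For the other two we use
$\br\xi^m\lesssim\br\tau\br\sigma$ and $\br\tau\lesssim\br\xi^m\br\sigma$. These yield
\[
\br\tau^{-b'}\lesssim\br\xi^{-mb'}\br\sigma^{b'}\le\br\xi^s\br\sigma^{b'},
\qquad
\mu^s\lesssim\br\xi^s\br\sigma^{|s|/m},
\]
and it remains to note that $|s|/m\le\frac23<b+b'$.

For $h\in H^b(\rr)$, (F1) gives $\|\chi_Ih\|_{H^b}\lesssim\|h\|_{H^b}$. The H\"older and
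Sobolev inequalities give $\|\chi_Ih\|_{L^2}\lesssim|I|^b\|h\|_{H^b}$. By interpolation,
$\|\chi_Ih\|_{H^{b'}}\lesssim|I|^\theta\|h\|_{H^b}$. Applying this for each $\xi$ to
$h(t)=e^{-it\xi^m}\mathcal F_xu(\xi,t)$ proves \eqref{cutoff}.
\end{proof}

Define $R=\cL^{-1}$ by $\widehat{Rf}=\widehat f/(1+i\sigma)$.

\begin{lemma}[Estimates on the whole line]\label{resolvent}
The operator $R$ is bounded from $Z$ to $X\cap C_b(\rr_t;H^s)$, and $\p_x^\ell R$ is
bounded from $Z$ to $C_b(\rr_x;H^{r_\ell})$ for $0\le\ell<j$. If $f\in Z_+$, then $Rf$
vanishes for $t\le0$.
\end{lemma}

\begin{proof}
Since $\alpha=1-b>\frac12$, the operator $R$ maps $Z$ into
$X^{s,\alpha}\subset X\cap C_b(\rr_t;H^s)$. By Cauchy--Schwarz and Lemma \ref{calc} with
$\lambda=2\ell$ and $\nu=2\alpha$,
\[
\mu^{s+j-\ell}\int|\xi|^\ell\frac{|\widehat f|}{\br\sigma}\,d\xi
\le\mu^{j-\ell}\Big(\int\frac{\br\xi^{2\ell}}{\br\sigma^{2\alpha}}\,d\xi\Big)^{1/2}
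\|\mu^s\br\sigma^{-b}\widehat f\|_{L^2_\xi}
\lesssim\|\mu^s\br\sigma^{-b}\widehat f\|_{L^2_\xi}.
\]
Taking the $L^2_\tau$ norm bounds $\p_x^\ell Rf(x,\cdot)$ in $H^{r_\ell}$. Continuity in
$x$ follows by dominated convergence. The last assertion is (F2), applied for each $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
\textbf{Existence.} Extend $u_0$ and $g_\ell$ to $\rr$, at most doubling their norms and
keeping their names. Write $\gamma v=(\p_x^\ell v(0,\cdot))_{\ell<j}$ and
$g=(g_\ell)_{\ell<j}$. Define $U$ by
\[
\mathcal F_xU(\xi,t)=e^{-|t|+it\xi^m}\widehat u_0(\xi),
\qquad\text{that is,}\qquad
\widehat U=\frac{2\widehat u_0(\xi)}{1+\sigma^2}.
\]
Then $U(\cdot,0)=u_0$ and $\cL U=0$ for $t>0$. Also
$|\widehat{\cL U}|=2|\widehat u_0|/\br\sigma$, so
$\|\cL U\|_Z\lesssim\|\cL U\|_{s,b'}\lesssim\|d\|$. Thus Lemma \ref{resolvent} applies to
$U=R\cL U$. We set
\[
S=U+B\big(\chi_{(0,\infty)}(g-\gamma U)\big),\qquad Gf=Rf-B(\gamma Rf).
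\]
By \eqref{range}, $-\frac12<r_\ell\le1$ and $r_\ell\ne\frac12$. If $r_\ell>\frac12$, then
$s>\ell+\frac12$, so $\p_x^\ell U$ is jointly continuous, and
$g_\ell(0)-\p_x^\ell U(0,0)=0$ by compatibility. Hence (F1) gives
$\|\chi_{(0,\infty)}(g-\gamma U)\|\lesssim\|d\|$. Both arguments of $B$ vanish for $t<0$.
Theorem \ref{pure} and Lemma \ref{resolvent} now give the bounds for $S$ and $G$. They
also show that $u=S+Gf$ satisfies $\cL u=f$ in $Q_T$, \eqref{strong}, \eqref{ic} and
\eqref{bc}.

\textbf{Uniqueness.} Let $w\in X_{T_0}$ satisfy $\cL w=0$ and \eqref{data} with zero data.
Extend $w$ by zero to $t<0$. By the first condition in \eqref{data}, $\cL w=0$ in
$(0,\infty)\times(-\infty,T_0)$. For $\vartheta\in C_c^\infty(-\infty,T_0)$ and $x>0$, put
$y_\vartheta(x)=\int w\vartheta\,dt$. The equation, and Lemma \ref{embed} applied to
$\chi_{(0,T_0)}$ times an extension of $w$, give
\begin{equation}\label{y}
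y_\vartheta^{(m)}=(-1)^{j+1}y_{\vartheta'-\vartheta},\qquad
\|y_\vartheta\|_{L^\infty}\lesssim\|\vartheta\|_{L^2},\qquad
\|y_\vartheta\|_{L^2}\lesssim\|\vartheta\|_{H^1}.
\end{equation}
Here and in the rest of this proof, constants may depend on $w$.

We claim that $y_\vartheta^{(\ell)}(0)=0$ for $\ell<j$. By \eqref{data} this holds if
$\vartheta$ vanishes near $t=0$. So we may replace $\vartheta$ by
$\vartheta(t)\eta(t/\varepsilon)$, where $\eta\in C_c^\infty(\rr)$ equals $1$ near $0$.
This function is $O(\varepsilon^{1/2})$ in $L^2$ and $O(\varepsilon^{-1/2})$ in $H^1$. By
\eqref{y} and (F3), $y_\vartheta^{(\ell)}(0)=O(\varepsilon^{1/2-\ell/m})$, and the claim
follows as $\varepsilon\to0$.

Now let $\varphi\in C_c^\infty(0,\infty)$ and $W(\cdot,t)=y_{\varphi(t-\cdot)}$ for $t<T_0$.
By \eqref{y} and (F3), $W$ is smooth in $t$ with values in $H^m(0,\infty)$. It solves
$\cL W=0$, vanishes for $t\le0$, and has $\p_x^\ell W(0,t)=0$ for $\ell<j$. Integrating
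by parts,
\[
\frac d{dt}\|W\|_{L^2(0,\infty)}^2=-2\|W\|_{L^2(0,\infty)}^2-|\p_x^jW(0,t)|^2\le0 .
\]
So $W=0$ for every $\varphi$, and therefore $w=0$.
\end{proof}

\section{Proof of the bilinear estimate}\label{sec-bilinear}

Let $\Gamma$ be the set of $(\xi_i,\tau_i)_{i=1,2,3}$ with
$\xi_1+\xi_2+\xi_3=\tau_1+\tau_2+\tau_3=0$. Write $\sigma_i=\tau_i-\xi_i^m$ and
$\mu_i=\br{\tau_i}^{1/m}$. The letters $p,q,r$ will denote a permutation of $1,2,3$.
Call a kernel $k\ge0$ on $\Gamma$ \emph{admissible} if
\[
\int_\Gamma k\prod_{i=1}^3f_i(\xi_i,\tau_i)\lesssim\prod_{i=1}^3\|f_i\|_{L^2}
\qquad\text{for all }f_i\ge0 .
\]
Expanding about the midpoint of $x$ and $y$ shows that
\begin{equation}\label{odd}
|x^e+y^e|\ge2\,\big|\tfrac12(x+y)\big|^e\qquad\text{for real $x,y$ and odd $e\ge1$.}
\end{equation}

\begin{lemma}[Two model kernels]\label{kernels}
Let $J_r=|\xi_p^{m-1}-\xi_q^{m-1}|^{1/2}+|\xi_r|^{(m-2)/4}$. The following kernels are
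admissible:
\[
A_p=\br{\xi_p}^{-\alpha}\br{\sigma_p}^{-\alpha},\qquad
E_r=J_r\br{\sigma_p}^{-\alpha}\br{\sigma_q}^{-\alpha}.
\]
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, it suffices to bound $\iint k^2\,d\tau_p\,d\xi_p$ uniformly in
$(\xi_r,\tau_r)$ with $\xi_r\ne0$. For $A_p$ this is immediate from $2\alpha>1$. For $E_r$,
regard
\[
H=\tau_r+\xi_p^m+\xi_q^m=-(\sigma_p+\sigma_q)
\]
as a function of $\xi_p$. Integration in $\tau_p$ leaves at most a constant times
$\int J_r^2\br H^{-2\alpha}d\xi_p$. With $\delta=|\xi_r|^{(m-2)/2}$ we have
$J_r^2\simeq|H'|+\delta$, and by \eqref{odd},
\[
|H''|=m(m-1)|\xi_p^{m-2}+\xi_q^{m-2}|\gtrsim\delta^2 .
\]
So $H$ is at most two-to-one, and $\{|H'|\le\delta\}$ is an interval of length
$\lesssim1/\delta$. Therefore
\[
\int J_r^2\br H^{-2\alpha}d\xi_p\lesssim1+\int|H'|\br H^{-2\alpha}d\xi_p\lesssim1.\qedhere
\]
\end{proof}

\begin{lemma}\label{product}
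Assume that either
\begin{itemize}
\item[(i)] $\widehat u$ is supported in $|\xi|\le1$, or
\item[(ii)] $\widehat u$ and $\widehat v$ are both supported in $|\xi|\ge1$.
\end{itemize}
Then $\|\p_x(uv)\|_Z\lesssim\|u\|_X\|v\|_{s,b'}$.
\end{lemma}

\begin{proof}
By the embedding in $L^\infty_xL^2_t$, we may assume that $\widehat u$ and $\widehat v$ have
compact support. Let $b_1=\alpha$ in situation (i) and $b_1=b'$ in situation (ii), so that
$\|u\|_{s,b_1}\lesssim\|u\|_X$. All our weights are even in $(\xi,\tau)$, and $b\ge b'$. By
duality it is therefore enough to show that
\[
k=\frac{K}{\br{\sigma_1}^{b_1}\br{\sigma_2}^{b'}\br{\sigma_3}^{b'}},
\qquad
K=\frac{|\xi_3|\,(\br{\xi_3}^s+\mu_3^s)}{\br{\xi_1}^s\br{\xi_2}^s},
\]
is admissible on the set $|\xi_1|\le1$ in (i), and on the set $|\xi_1|,|\xi_2|\ge1$ in (ii).
We prove that on these sets
\begin{equation}\label{pointwise}
k\lesssim A_1+A_2+A_3+E_1+E_2+E_3 .
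\end{equation}
Let $N=\max\{1,|\xi_1|,|\xi_2|,|\xi_3|\}$, and let $L\ge L'\ge L''$ be the numbers
$\br{\sigma_i}$ in decreasing order. The identity
\begin{equation}\label{resonance}
\sigma_1+\sigma_2+\sigma_3=-(\xi_1^m+\xi_2^m+\xi_3^m)
\end{equation}
shows that $L\lesssim L'+N^m$.

\smallskip\noindent
\textbf{Case 1: two large modulations, $L'\ge(N/10)^m$.}
Here $L\simeq L'$ and $N+\mu_3\lesssim L^{1/m}$. If $s\le0$, then
$KN^{1/2}\lesssim N^{3/2+2\rho}=N^{m-2\kappa}$. If $s>0$, then
$\br{\xi_1}\br{\xi_2}\gtrsim N$ gives
$KN^{1/2}\lesssim N^{3/2-s}L^{s/m}\lesssim L^{(j+1)/m}$. As $\kappa<j$, in both cases
$KN^{1/2}\lesssim L^{1-\kappa/m}=L^{1-8\theta}$, and so
\[
K\lesssim N^{-\alpha}L^{1-7\theta}.
\]
The denominator of $k$ is at least $(LL'L'')^{b'}\gtrsim L^{1-7\theta}(L'')^\alpha$. Hence
$k\lesssim(NL'')^{-\alpha}\lesssim A_p$, where $\br{\sigma_p}=L''$.

\smallskip
From now on $L'<(N/10)^m$. Then $N>10$, $L\lesssim N^m$ and $\mu_3\lesssim N$. The numbers
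$|\xi_i|$ are $n\le N-n\le N$, where $n=\min_i|\xi_i|$. The temporal weight is now harmless,
because
\begin{equation}\label{mu}
|\xi_3|\ge N/4\quad\Longrightarrow\quad\mu_3\simeq N\simeq\br{\xi_3}.
\end{equation}
Indeed, if $|\sigma_3|\le L'$, then $|\tau_3|\ge(N/4)^m-L'\gtrsim N^m$. Otherwise
$|\sigma_1|,|\sigma_2|\le L'$, and \eqref{odd} gives
\[
|\tau_3|=|\tau_1+\tau_2|\ge|\xi_1^m+\xi_2^m|-2L'\ge2(N/8)^m-2L'\gtrsim N^m .
\]

\smallskip\noindent
\textbf{Case 2: situation (i).}
Here $|\xi_1|\le1$ and $|\xi_2|,|\xi_3|\ge N-1$, so $K\lesssim N$ by \eqref{mu}. Write
$\{q,r\}=\{2,3\}$ with $|\sigma_q|\le|\sigma_r|$. Then $J_r\gtrsim N^j\ge N$. Since
$2b'\ge\alpha$, we have $\br{\sigma_2}^{b'}\br{\sigma_3}^{b'}\ge\br{\sigma_q}^\alpha$. Hence
$k\lesssim E_r$.

\smallskip\noindent
\textbf{Case 3: situation (ii).}
Choose $r$ with $\br{\sigma_r}=L$. It suffices to prove that
\begin{equation}\label{gain}
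K\lesssim N^{-\kappa}J_rL^{1/2}.
\end{equation}
Indeed, $N^{-\kappa}\lesssim L^{-8\theta}$, so \eqref{gain} gives
$k\lesssim J_rL^{-6\theta}\br{\sigma_p}^{-b'}\br{\sigma_q}^{-b'}\le E_r$.
By \eqref{resonance} and the binomial theorem,
\begin{equation}\label{L}
3L\ge N^m-(N-n)^m-n^m\ge mn(N-n)^{m-1}\gtrsim nN^{m-1}.
\end{equation}

\emph{Subcase $n\le N/4$.} Any two of the $|\xi_i|$ differ by at least $n$, and the larger
of the two is at least $N/2$. So $J_r^2\gtrsim nN^{m-2}$, and by \eqref{L},
\[
J_rL^{1/2}\gtrsim nN^{m-3/2}=nN^{2\rho+2\kappa}.
\]
It remains to check that $K\lesssim nN^{2\rho}$. If $n=|\xi_3|$, then
$K\lesssim nN^{\max\{s,0\}-2s}\le nN^{2\rho}$. Otherwise $n\ge1$, and \eqref{mu} gives
$K\lesssim Nn^{\rho}\le nN^{\max\{1,\rho\}}\le nN^{2\rho}$.

\emph{Subcase $n>N/4$.} By \eqref{mu}, $K\lesssim N^{1+\rho}$. By \eqref{L} and the second
term of $J_r$,
\[
J_rL^{1/2}\gtrsim N^{\frac{m-2}4+\frac m2}\ge N^{j+\frac34}=N^{1+\rho+\kappa}.
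\]
This proves \eqref{gain}, and with it \eqref{pointwise}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bilinear}]
The estimate for $\chi_Iu$ is contained in Lemma \ref{embed}. For the product, split
$u=u_{\rm lo}+u_{\rm hi}$ according to $|\xi|\le1$ or $|\xi|>1$, and split $v$ likewise. Then
\[
\chi_Iuv=u_{\rm lo}\,(\chi_Iv)+v_{\rm lo}\,(\chi_Iu_{\rm hi})+v_{\rm hi}\,(\chi_Iu_{\rm hi}).
\]
Multiplication by $\chi_I$ does not enlarge the support in $\xi$, so Lemma \ref{product}
applies to each term. The factors in parentheses are estimated by \eqref{cutoff}.
\end{proof}

\section{Well-posedness -- Proof of Theorem \ref{main}}\label{sec-wp}

For a bounded interval $I\subset(0,\infty)$ and $v,w\in X$, put
$F_I(v,w)=\chi_I\big(w-\frac12\p_x(vw)\big)$. By Theorems \ref{linear} and \ref{bilinear},
$F_I(v,w)\in Z_+$, and there is $C_1=C_1(s,j)\ge1$ such that
\begin{equation}\label{basic}
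\|S\|_X\le C_1\|d\|,\qquad
\|GF_I(v,w)\|_X\le C_1|I|^\theta(1+\|v\|_X)\|w\|_X .
\end{equation}
Let $c_0=(8C_1^2)^{-1/\theta}$ and $M=2C_1\|d\|$. Then \eqref{lifespan} implies
\begin{equation}\label{small}
C_1T_0^\theta(1+2M)\le\tfrac12 .
\end{equation}

\smallskip\noindent
\textbf{Existence and size.} Take $I=(0,T_0)$ and define $\Phi u=S+GF_I(u,u)$ on $X$. We have
$\Phi u-\Phi u'=GF_I(u+u',u-u')$. By \eqref{basic} and \eqref{small}, $\Phi$ maps the ball
$\|u\|_X\le M$ into itself and is a contraction there. By Theorem \ref{linear}, its fixed
point satisfies $\cL u=u-\frac12\p_x(u^2)$ in $Q_{T_0}$, together with \eqref{data} and
\eqref{strong}. So it solves \eqref{KdVm}, and $\|u\|_{X_{T_0}}\le2C_1\|d\|$.

\smallskip\noindent
\textbf{Uniqueness.} Let $u,u'\in X_{T_0}$ be any two solutions, with compatible data $d$ and
$d'$. Let $v\in X$ extend $u+u'$, and put $w=u-u'$. Suppose that $0\le t_0<t_1\le T_0$ and
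that $w=0$ in $Q_{t_0}$; this is no restriction when $t_0=0$. If $\widetilde w\in X$ is any
extension of $w|_{Q_{t_1}}$, then
\[
\cL w=F_{(t_0,t_1)}(v,\widetilde w)\quad\text{in }Q_{t_1},
\]
and $w$ has the data $d-d'$. By the uniqueness in Theorem \ref{linear}, $w$ agrees in
$Q_{t_1}$ with the linear solution constructed there. Using \eqref{basic} and taking the
infimum over $\widetilde w$, we obtain
\begin{equation}\label{difference}
\|w\|_{X_{t_1}}\le C_1\|d-d'\|+C_1(t_1-t_0)^\theta(1+\|v\|_X)\|w\|_{X_{t_1}} .
\end{equation}
If $d=d'$, this forces $w=0$ in $Q_{t_1}$ as soon as
$C_1(t_1-t_0)^\theta(1+\|v\|_X)\le\frac12$. The allowed step does not depend on $t_0$, so
finitely many steps give $w=0$ in $Q_{T_0}$.

\smallskip\noindent
\textbf{Lipschitz dependence.} Suppose \eqref{lifespan} holds for both $d$ and $d'$. In
\eqref{difference} take $t_0=0$ and $t_1=T_0$, and let $v$ be the sum of the two fixed points.
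By \eqref{small} for the larger of the two radii, the last term is at most
$\frac12\|w\|_{X_{T_0}}$. Hence $\|u-u'\|_{X_{T_0}}\le2C_1\|d-d'\|$, and Theorem \ref{main}
holds with $C=2C_1$. \qed

\end{document}
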